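\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\newtheorem*{theorems}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Qbar}{\overline{\mathbb{Q}}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Oh}{\mathcal{O}}
\newcommand{\sA}{\mathcal{A}}
\newcommand{\sE}{\mathcal{E}}
\newcommand{\sM}{\mathcal{M}}
\newcommand{\sN}{\mathcal{N}}
\newcommand{\sU}{\mathcal{U}}
\newcommand{\sV}{\mathcal{V}}
\newcommand{\sX}{\mathcal{X}}
\newcommand{\sY}{\mathcal{Y}}
\newcommand{\Def}{\operatorname{Def}}
\newcommand{\Kur}{\operatorname{Kur}}
\newcommand{\Zar}{\operatorname{Zar}}
\newcommand{\ev}{\operatorname{ev}}
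\newcommand{\red}{\mathrm{red}}

\begin{document}

\title[Algebraicity of Kuranishi spaces]{Algebraicity of Kuranishi spaces of rationally connected manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $X$ be a smooth complete rationally connected complex variety of dimension at least three, or more generally a rationally connected Moishezon manifold. We prove that all small deformations of $X$ are Moishezon if and only if every iterated blow-up of $X$ has an algebraic reduced Kuranishi space. Thus the algebraicity of the obstruction equations forces the algebraicity of the deformed manifolds, a converse to Artin's algebraization theorem. It follows that the obstruction equations of a smooth complete rational variety can be transcendental in every dimension $n\ge3$; this bound is sharp.
\end{abstract}

\maketitle

\section*{Introduction}

Let $X$ be a smooth complete variety over $\C$. Its Kuranishi space $\Kur(X)$ is cut out in $H^1(X,\Theta_X)$ by convergent power series with values in $H^2(X,\Theta_X)$, and a basic problem of deformation theory is to understand what these obstruction equations can be. Two extreme answers are known. The equations vanish if the canonical bundle is trivial, by the Bogomolov--Tian--Todorov theorem, and the same holds for several classes of pairs $(X,D)$, among them log Calabi--Yau pairs; see Iacono \cite{Iacono} for an algebraic proof and for the earlier literature. On the other hand, Vakil \cite{Vakil} showed that every system of polynomial equations with integer coefficients occurs, up to smooth factors, for some projective manifold.

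In all these cases the germ $\Kur(X)$ is \emph{algebraic}, i.e., it is defined by polynomials in suitable coordinates. Not every analytic germ has this property \cite{Whitney}. If $X$ is projective and $H^2(X,\Oh_X)=0$, then $\Kur(X)$ is algebraic because the whole Kuranishi family is, by Grothendieck's existence theorem and Artin's algebraization theorem \cite{ArtinI}. This argument is not available when the deformations of $X$ cease to be algebraic. That happens for K3 surfaces and abelian varieties and, as Campana \cite{Campana} and LeBrun--Poon \cite{LP} discovered, also for some non-projective rational threefolds. But the Kuranishi spaces of those examples are smooth, and one might suspect that the algebraicity of the base has little to do with the algebraicity of the fibres.

We prove that for rationally connected manifolds the two properties are equivalent, as soon as blow-ups are taken into account (Theorems \ref{thm.AB} and \ref{thm.BA}).

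\begin{theorems}
Let $X$ be a rationally connected Moishezon manifold of dimension $n\geq 3$. The following conditions are equivalent.
\begin{enumerate}
\item[(a)] Every sufficiently small deformation of $X$ is Moishezon.
\item[(b)] For every manifold $Y$ obtained from $X$ by a finite sequence of blow-ups with smooth centres, the germ $\Kur(Y)_{\red}$ is algebraic.
\end{enumerate}
\end{theorems}

The main implication is (b)$\Rightarrow$(a). Its hypothesis concerns only the isomorphism classes of some local rings, with no compatibility required between their algebraic models, and its conclusion is the existence of global meromorphic functions on the deformed manifolds. Some assumption on $X$ is needed: all the blow-ups of a K3 surface are unobstructed.

So \emph{every} rationally connected variety with non-algebraic deformations gives rise to transcendental obstructions. In particular we obtain the following (Corollary \ref{cor.example}).

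\begin{theorems}
For every $n\ge3$ there is a smooth complete rational variety $Y$ of dimension $n$ such that the hull of $\Def_Y$ is not the completion of a $\C$-algebra of finite type, even modulo nilpotents. The same holds for $\Def_{(Y,D)}$, for a suitable smooth divisor $D\subset Y$.
\end{theorems}

A smooth complete rational variety of dimension at most two is projective with $H^2(\Oh)=0$, so the bound on $n$ is sharp.

Both implications use very free rational curves through a fixed point $o$. For (a)$\Rightarrow$(b) we show that the jets at $o$ of finitely many such curves embed $\Kur(X)\times\C^r$ in an affine space, in a way that is defined over $\Q$. For (b)$\Rightarrow$(a) we use blow-ups to make the positions of points on these curves appear as cross-ratios in the singularities of a Kuranishi space. Condition (b) then forces the germs at $o$ of the curves through a second point $p$ to satisfy polynomial equations. The coefficients of these equations, as functions of $p$, are the required meromorphic functions.

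Several ingredients are borrowed. Reading a function as the cross-ratio of four branches is Whitney's idea \cite{Whitney}. Encoding equations by incidences goes back to von Staudt and Mn\"ev \cite{Mnev}, and was brought to deformation theory by Vakil \cite{Vakil}. The propagation of local data along rational curves is modelled on the Cartan--Fubini theorem of Hwang and Mok \cite{HM}, and our family of curves comes from a theorem of Koll\'ar \cite{KollarPi}. The earlier criteria for a manifold with many rational curves to be Moishezon, due to Campana (see \cite{Verbitsky} and the references there), assume that the relevant cycle spaces are compact; no compactness is available here.

Two questions are left open. We do not decide whether a \emph{projective} manifold, necessarily with $H^2(\Oh)\ne0$, can have a non-algebraic Kuranishi space. Moreover, in (a)$\Rightarrow$(b) we do not treat the nilpotent structure.

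Sections \ref{sec.kur} and \ref{sec.curves} collect what we need about blow-ups and rational curves. The implication (a)$\Rightarrow$(b) is proved in Section \ref{sec.frames}. Section \ref{sec.conf} constructs the obstruction equations that are used in Section \ref{sec.mero} to prove (b)$\Rightarrow$(a). The examples are in Section \ref{sec.ex}.

\medskip
\noindent{\bf Notation.}
We work over $\C$. Complex spaces need not be reduced, and $\Theta_X$ is the tangent sheaf. By \cite[Theorem 7.3]{ArtinII}, Moishezon manifolds are the same as smooth proper algebraic spaces; such a manifold is \emph{rationally connected} if it is bimeromorphic to a rationally connected projective manifold. An \emph{iterated blow-up} is a finite composition of blow-ups with smooth centres. For a subset $Z\subset\C^m$ we write $\Zar Z$ for its Zariski closure. Germs are tacitly replaced by small representatives.

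\section{Review of Kuranishi spaces and blow-ups}\label{sec.kur}

A germ of complex space is \emph{algebraic} if it is isomorphic to the germ of a $\C$-scheme of finite type at a closed point. By Artin approximation \cite{ArtinAn}, this depends only on its completed local ring. The reduction of an algebraic germ is algebraic.

\begin{lemma}\label{lem.germs}
\begin{enumerate}
\item A germ $T$ is algebraic if and only if $T\times\C^r$ is.
\item The analytic branches of a variety at a point are germs of closed subvarieties of an \'etale neighbourhood. In particular, a finite union of analytic branches of subvarieties of $\C^m$ is an algebraic germ.
\end{enumerate}
\end{lemma}

\begin{proof}
On an algebraic model of $T\times\C^r$, choose $r$ regular functions which agree to first order with the coordinates of $\C^r$. By the implicit function theorem, their zero scheme is isomorphic to $T$. This proves (1). Item (2) holds because the prime ideals of the henselization of a local ring of a variety stay prime in the completion.
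\end{proof}

Let $X$ be a compact complex manifold. We call a deformation $\sX\to S$ of $X$ \emph{versal} if it is induced from the Kuranishi family by a smooth map; then $S\cong\Kur(X)\times\C^r$. Recall that the Kuranishi family is complete at all the points near the origin \cite{Kuranishi}.

\begin{lemma}\label{lem.blow}
Let $\sX\to S$ be a versal deformation of $X$, let $Z\subset X$ be a submanifold of codimension at least two, and let $H$ be the germ at $[Z]$ of the relative Douady space of $\sX/S$. Then the blow-up of $\sX\times_SH$ along the universal subspace is a versal deformation of the blow-up $\pi\colon Y\to X$ of $Z$.
\end{lemma}

\begin{proof}
This is well known, see \cite{Horikawa}. The map $H\to\Def_{(X,Z)}$ is smooth, since $S\to\Def_X$ is. The functor $\Def_{(X,Z)}$ is controlled by the sheaf $\Theta_X(-\log Z)$ of vector fields tangent to $Z$ (cf.\ \cite[Theorem 3.3]{Iacono}), and $R\pi_*\Theta_Y=\Theta_X(-\log Z)$. Hence the blow-up morphism $\Def_{(X,Z)}\to\Def_Y$ is bijective on tangent and obstruction spaces, so it is smooth.
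\end{proof}

\begin{lemma}\label{lem.douady}
Let $\sX\to S$ be any deformation of $X$, and let $Z\subset X$ be a submanifold of positive dimension.
\begin{enumerate}
\item Let $\mathcal P$ be a union of sections of $\sX/S$, one through each point of a finite set $P\subset Z$. The deformations of the strict transform $\widetilde Z$ in the blow-up of $\sX$ along $\mathcal P$ are the strict transforms of the deformations of $Z$ containing $\mathcal P$.
\item Let $\mathcal D\subset\sX$ be a relative divisor whose central fibre $D$ contains $Z$. If $H^0(Z,\Oh_Z(D))=0$, then every deformation of $Z$ in $\sX$ lies in $\mathcal D$.
\end{enumerate}
Both statements hold over non-reduced bases.
\end{lemma}

\begin{proof}
It is enough to work over Artin rings. In (1), the strict transform defines a morphism of functors over $S$. On relative tangent and obstruction spaces it induces the isomorphisms $H^i(Z,N_Z\otimes\mathcal I_P)\cong H^i(\widetilde Z,N_{\widetilde Z})$, so it is an isomorphism. In (2), induction on the length of the base shows that $\Oh(\mathcal D)$ has no sections on a deformation of $Z$. Hence the equation of $\mathcal D$ vanishes there.
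\end{proof}

\section{Background on rational curves}\label{sec.curves}

In this section $X$ is a rationally connected Moishezon manifold of dimension $n\ge3$. We fix a modification $\pi\colon W\to X$ with $W$ smooth and projective, and a point $o\in X$ over which $\pi$ is an isomorphism; its preimage is also called $o$. A map $f$ from $\PP^1$ to a manifold is \emph{very free} if $f^*\Theta$ is ample, i.e., if $H^1(f^*\Theta(-2))=0$. We use the standard deformation theory of such maps \cite[II.3]{KollarBook}.

We need the following result of Koll\'ar \cite[Theorem 6 and Corollary 7]{KollarPi}.

\begin{theorem}\label{thm.kollar}
There are a smooth irreducible variety $B$ and a smooth morphism $F\colon B\times\PP^1\to W$ with the following properties.
\begin{enumerate}
\item Every map $F_b\colon\PP^1\to W$ is very free.
\item For every non-empty Zariski open set $W^0\subset W$, the map of algebraic fundamental groups $\pi_1(F^{-1}(W^0))\to\pi_1(W^0)$ is surjective.
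\item If $V\to W$ is a dominant morphism from an irreducible variety, then the fibre product of $V\to W$ and $F_b$ is irreducible for general $b$.
\end{enumerate}
\end{theorem}

By Stein factorization, (2) implies that the general fibre of $F$ is irreducible. We deduce a version with a fixed point, in which the curves reach \emph{every} point of $W$.

\begin{lemma}\label{lem.family}
There is a smooth irreducible variety $M$, parametrizing maps $f\colon\PP^1\to W$ with $f(0)=o$, such that:
\begin{enumerate}
\item all the summands of $f^*\Theta_W$ have degree at least $3$;
\item the map $\ev\colon M\to W$, $f\mapsto f(\infty)$, is smooth and surjective;
\item $M\times_WM$ is connected.
\end{enumerate}
\end{lemma}

\begin{proof}
Every point of $W$ is $f(\infty)$ for some very free $f$ with $f(0)=o$ \cite[IV.3.9]{KollarBook}, and $\ev$ is smooth on the space of these maps. So there are irreducible open subsets $M_1,\dots,M_r$ of this space whose images cover $W$. Put $M_0=M_1$.

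Consider the following stable maps of genus zero. Take a component contracted to $o$, with a marked point $z_0$. Attach to it curves $f_i\in M_i$, $0\le i\le r$, at their points $0$. Finally, attach a curve $F_b$ to the point $\infty$ of $f_0$, at a point $z$ with $F_b(z)=f_0(\infty)$. The variety $M_0\times_W(B\times\PP^1)$ is irreducible, since $F$ is smooth with irreducible general fibre. Hence these trees form an irreducible family. They are unobstructed as one-pointed stable maps sending $z_0$ to $o$, so they lie in a single connected component of the smooth stack of such unobstructed maps. The universal curve over this component is irreducible. Let $\sN$ be its open substack of those $(f,z_0,z_1)$ with
\[H^1(f^*\Theta_W(-z_0-z_1))=0.\]
Evaluation at $z_1$ is a smooth map $\sN\to W$, and the maps with smooth source are dense in each of its fibres.

The stack $\sN$ contains our trees, with $z_1$ any smooth point of a non-contracted component. Taking $z_1=\infty$ on $f_1,\dots,f_r$, we see that $\sN\to W$ is surjective. Now fix $f_1,\dots,f_r$ and their attaching points, and take $z_1$ on $F_b$. Evaluation on this subfamily factors as
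\[(f_0,b,z,z_1)\longmapsto(b,z_1)\longmapsto F_b(z_1),\]
and both maps have irreducible general fibre by Theorem \ref{thm.kollar}. Thus the generic fibre of $\sN\to W$ is smooth and connected, and it receives a map from a geometrically irreducible variety. Therefore it is geometrically irreducible.

Let $M$ be the space of the maps in $\sN$ with smooth source, parametrized so that $z_0=0$ and $z_1=\infty$. Then (2) holds. The variety $M\times_WM$ is smooth over $W$ with irreducible generic fibre, which gives (3). To obtain (1), compose all the maps with $z\mapsto z^3$.
\end{proof}

For $f\in M$, the map $f^*\Theta_W\to(\pi f)^*\Theta_X$ is generically bijective. So the summands of $(\pi f)^*\Theta_X$ also have degree at least $3$. Since $n\ge3$, a general small deformation $f_\circ\colon\PP^1\to X$ of $\pi f$ with $f_\circ(0)=o$ is an embedding, by the dimension count of \cite[II.3.14]{KollarBook}. We fix it and put
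\[C=f_\circ(\PP^1),\qquad p_0=f_\circ(\infty).\]
The bundle $N_C(-o-p_0)$ is ample.

\begin{lemma}\label{lem.reading}
There are an iterated blow-up $X_1\to X$, which is an isomorphism outside finitely many points of $X\setminus C$, disjoint exceptional divisors $E_1,\dots,E_n\subset X_1$, and smooth rational curves $R_1,\dots,R_n\subset X_1$ through $o$, such that:
\begin{enumerate}
\item $E_i\cong\PP^{n-1}$ has normal bundle $\Oh(-1)$;
\item $R_i$ has trivial normal bundle, meets $E_i$ transversally in one point, and misses $E_j$ for $j\ne i$;
\item the curves $C,R_1,\dots,R_n$ meet only at $o$, with distinct tangents.
\end{enumerate}
\end{lemma}

\begin{proof}
General small deformations $R_1,\dots,R_n$ of $C$ through $o$ satisfy (3). We modify $X$ over two general points of each curve $R=R_i$, keeping the name $R$ for its strict transforms.

Blow up the first point. Now $N_R=\bigoplus\Oh(a_l)$ with all $a_l\ge1$, and $R$ meets the exceptional divisor $D$ transversally in one point $q$. Thus $T_qD$ is the fibre of $N_R$ at $q$. Suppose that some $a_l>1$. Since $D$ is projective, it contains a smooth divisor $Z$ through $q$ such that $T_qZ$ is the sum of the other summands. Blowing up $Z$ lowers $a_l$ by one and leaves the other summands unchanged. The curve $R$ meets the new exceptional divisor, which is again projective, transversally in one point. Repeating this, we reach $N_R=\Oh(1)^{n-1}$. Finally, blow up the second point and let $E_i$ be its exceptional divisor.
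\end{proof}

\section{Deformations of framed curves}\label{sec.frames}

We keep the notation of Section \ref{sec.curves}. A \emph{$k$-frame} at a point of an $n$-dimensional manifold is an isomorphism of its $k$-th infinitesimal neighbourhood with that of $0\in\C^n$. Fix coordinates at $o$; they give a $k$-frame for every $k$.

Let $\Gamma$ be a finite set of very free maps $f\colon\PP^1\to X$ with $f(0)=o$. Let $H_{k,\Gamma}$ be the germ over $\Kur(X)$ parametrizing the following data in a fibre of the Kuranishi family:
\begin{itemize}
\item a point $o'$ near $o$, with a $k$-frame near the given one;
\item deformations of the maps $f\in\Gamma$ sending $0$ to $o'$, such that maps which agree at $\infty$ continue to agree at $\infty$.
\end{itemize}
Since the maps are very free, $H_{k,\Gamma}\to\Kur(X)$ is smooth. The $k$-jets at $0$ of the deformed maps, written in the frame, define a morphism
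\[j\colon H_{k,\Gamma}\longrightarrow\C^m,\qquad m=nk|\Gamma|.\]

\begin{proposition}\label{prop.embed}
If $H^0(X,\Theta_X)=0$, then $j$ is a closed embedding of germs for suitable $k$ and $\Gamma$.
\end{proposition}

\begin{proof}
We have to make $dj$ injective. The local trivializations of a first order deformation $\xi\in H^1(X,\Theta_X)$ form a torsor $\sA_\xi$ under $\Theta_X$, and the liftings of a map $f$ to this deformation are the sections of $f^*\sA_\xi$. In particular, the tangent space $V_k$ of $H_{k,\emptyset}$ consists of the pairs $(\xi,\sigma)$, where $\sigma$ is a $k$-jet at $o$ of a section of $\sA_\xi$. A vector in $\ker dj$ is such a pair, together with sections $\sigma_f$ of $f^*\sA_\xi$, $f\in\Gamma$, such that
\begin{equation}\label{eq.kernel}
\begin{gathered}
\text{the $k$-jet of $\sigma_f$ at $0$ is $f^*\sigma$},\\
\sigma_f(\infty)=\sigma_g(\infty)\ \text{ whenever }\ f(\infty)=g(\infty).
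\end{gathered}
\end{equation}
Let $A_{k,\Gamma}\subset V_k$ be the image of $\ker dj$, and put $A_k=\bigcap_\Gamma A_{k,\Gamma}$. Since $V_k$ has finite dimension, $A_k=A_{k,\Gamma}$ for some $\Gamma$.

We claim that $\varprojlim A_k=0$. An element of the limit is a class $\xi$ with a formal section $\sigma$ of $\sA_\xi$ at $o$. A section of $f^*\sA_\xi$ is determined by its $k$-jet at $0$ as soon as $k\ge\deg f^*\Theta_X$. Hence, for every very free $f$ with $f(0)=o$, the formal section $f^*\sigma$ extends to a global section $\sigma_f$, which depends holomorphically on $f$. By \eqref{eq.kernel}, the value $\sigma_f(\infty)$ depends only on $f(\infty)$. Evaluation at $\infty$ is a surjective submersion onto $X$, by Lemma \ref{lem.family}, so these values form a global holomorphic section $s$ of $\sA_\xi$. Thus $\xi=0$ and $s$ is a vector field, so $s=0$. Any point of $\PP^1\setminus\{0\}$ can be moved to $\infty$ by a reparametrization. Therefore $\sigma_f=0$, and $f^*\sigma=0$, for all $f$. The velocities $f'(0)$ fill an open subset of $T_oX$, and the leading homogeneous term of $\sigma$ would vanish on them. Hence $\sigma=0$, which proves the claim.

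Put $d=\deg f_\circ^*\Theta_X$. The spaces $A_k$ have finite dimension, so the claim provides $k_0\ge d$ and $\Gamma_0$ such that the map $A_{k_0,\Gamma_0}\to V_d$ is zero. Choose $k\geq k_0$ with $k\ge\deg f^*\Theta_X$ for all $f\in\Gamma_0$. Let $\Gamma_1$ be a finite set of maps near $f_\circ$ whose velocities at $0$ do not lie on a hypersurface of degree at most $k$, and put $\Gamma=\Gamma_0\cup\Gamma_1$.

For a vector in $\ker dj$ we have $\xi=0$, and $\sigma$ vanishes to order greater than $d$. Hence $\sigma_f=0$ for $f\in\Gamma_1$. Looking at the leading term again, we get $\sigma=0$. Then $\sigma_f=0$ for all $f\in\Gamma$.
\end{proof}

\begin{theorem}\label{thm.AB}
Let $X$ be a rationally connected Moishezon manifold of dimension $n\geq3$ whose small deformations are Moishezon. Then $\Kur(Y)_{\red}$ is algebraic for every iterated blow-up $Y$ of $X$.
\end{theorem}

\begin{proof}
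By Lemma \ref{lem.blow} the hypothesis passes to $Y$, so we may take $Y=X$. By the same lemma, blowing up points changes the Kuranishi space only by smooth factors. By Lemma \ref{lem.germs}(1), we may therefore assume $H^0(X,\Theta_X)=0$, and it suffices to show that the reduction of the germ $H=H_{k,\Gamma}$ of Proposition \ref{prop.embed} is algebraic.

Let $H'$ be an irreducible component of $H_{\red}$. Let $V\subset\C^m$ be the smallest variety defined over $\Qbar$ which contains $j(H')$; it is irreducible. By Lemma \ref{lem.germs}(2) it is enough to prove that $\dim V\le\dim H'$, for then $j(H')$ is an analytic branch of $V$.

By Baire's theorem there is a point $h\in H'$, lying on no other component, such that $j(h)$ lies in no proper subvariety of $V$ defined over $\Qbar$. The fibre $X_h$ is Moishezon, so it is an algebraic space, and its frame and its curves are algebraic. All these data descend to a finitely generated $\Qbar$-subalgebra of $\C$. Thus they form the fibre, at a complex point $v$, of a family of smooth proper algebraic spaces with frames and curves, satisfying the same incidences, over an irreducible variety $V'$ defined over $\Qbar$. The jets give a morphism $j'\colon V'\to\mathbb A^m$, defined over $\Qbar$, with $j'(v)=j(h)$. By the choice of $h$, the closure of $j'(V')$ contains $V$.

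The Kuranishi family is complete at the image of $h$. So, near $v$, the family over $V'(\C)$ is induced by a holomorphic map to $(H,h)$, and this map factors through $H'$. Hence $j'$ sends a neighbourhood of $v$ into $j(H')$, and
\[\dim V\le\dim j'(V')\le\dim H'.\qedhere\]
\end{proof}

\section{Obstructions of configurations}\label{sec.conf}

Let $T$ be a germ and let $\lambda=(\lambda_1,\dots,\lambda_m)$ be holomorphic functions on $T$ with $\lambda_j(0)\ne0,1$. We denote by $T[\lambda]\subset T\times\C^{2m}$ the germ at the origin defined by
\begin{equation}\label{eq.whitney}
\xi_j\,\eta_j\,(\xi_j-\eta_j)\,(\xi_j-\lambda_j\eta_j)=0,\qquad j=1,\dots,m.
\end{equation}

\begin{lemma}\label{lem.whitney}
If $T[\lambda]_{\red}$ is algebraic, then $\dim\Zar\lambda(T)\le\dim T$ for a small representative of $T$.
\end{lemma}

\begin{proof}
Fix an irreducible component $T'$ of $T_{\red}$. Each choice $\epsilon$ of one linear factor in each equation \eqref{eq.whitney} defines an irreducible component $T'_\epsilon\cong T'\times\C^m$ of $T[\lambda]_{\red}$. By Lemma \ref{lem.germs}(2), we can choose an affine algebraic model in which all the $T'_\epsilon$ are germs of subvarieties. Their intersection $T'\times\{0\}$ is then the germ of an irreducible variety $V$.

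The tangent spaces of the $T'_\epsilon$ at a point of $V$ vary algebraically on a dense open subset of $V$. Fix all the choices in $\epsilon$ except the $j$-th. At a smooth point $t$ of $T'$, the four resulting tangent spaces belong to a pencil, and their cross-ratio, in a suitable order, is $\lambda_j(t)$. Hence $\lambda_j$ is a rational function on $V$, and $\dim\Zar\lambda(T')\le\dim V=\dim T'$.
\end{proof}

Now let $Y$ be a compact complex manifold of dimension $n\ge3$, containing disjoint divisors $E_1,\dots,E_n$ isomorphic to $\PP^{n-1}$, with normal bundle $\Oh(-1)$. Let $\sY\to S$ be its Kuranishi family. Since $\Oh_{E_i}(-1)$ has no cohomology, $E_i$ extends uniquely to a relative divisor $\sE_i$. We fix trivializations $\sE_i\cong S\times E_i$.

\begin{definition}\label{def.conf}
A \emph{configuration} in $Y$ is a finite set of points $P$, together with finitely many smooth curves, such that the curves meet each other only at points of $P$, with distinct tangents, and meet the divisors $E_i$ only at points of $P$, transversally. Its \emph{deformation space} $H$ is the germ over $S$ parametrizing the deformations of the points and curves in $\sY$ which preserve all the incidences and keep $P\cap E_i$ on $\sE_i$.
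\end{definition}

On each $E_i$ choose affine coordinates $(x,y,w_1,\dots,w_{n-3})$. Suppose that the values of $x$ at the points of $P\cap E_i$ are finite, distinct and different from $0$ and $1$. As the configuration moves, all these values define a map $\lambda\colon H\to\C^m$.

\begin{proposition}\label{prop.conf}
Suppose that every iterated blow-up of $Y$ has an algebraic reduced Kuranishi space. Then, for a small representative of $H$,
\[\dim\Zar\lambda(H)\le\dim H+c_n,\qquad c_n=n\bigl((n-1)^2+2\bigr).\]
\end{proposition}

\begin{proof}
Let $e_x,e_y,e_1,\dots,e_{n-3}\in E_i$ be the points at infinity of the coordinate axes. The \emph{reference data} in $E_i$ consist of these $n-1$ points and of the two hyperplanes $x=0$ and $x=1$, which pass through $e_y,e_1,\dots,e_{n-3}$. The deformations of the reference data in all the $E_i$, preserving these incidences, form a smooth germ $G$ of dimension $c_n$. Deformed reference data can be moved back to the original ones by projective transformations, which we choose to depend holomorphically on the point of $G$ and to be the identity at the origin. Applying these transformations before reading the coordinate $x$, we obtain a map
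\[\widetilde\lambda\colon H\times G\to\C^m,\qquad\widetilde\lambda|_{H\times\{0\}}=\lambda.\]
We shall construct an iterated blow-up of $Y$ with a versal deformation whose base is smooth over $(H\times G)[\widetilde\lambda]$. The proposition then follows from Lemmas \ref{lem.germs}(1) and \ref{lem.whitney}. In the first three steps we work in one divisor $E=E_i$, with the reference data in their original position, and $\lambda_j$ runs over the values of $x$ on $P\cap E$.

\smallskip
\emph{Step 1: elementary equations.} For each $j$, introduce variables $\alpha,\alpha',\beta,\beta',\gamma$, with $\alpha=\alpha'$ and $\beta=\beta'$ at the origin. Substitute $\xi_j=\alpha-\alpha'$ and $\eta_j=\beta-\beta'$ in \eqref{eq.whitney}. The equation can be written as
\[\gamma+Q_+=\gamma+Q_-,\]
where $Q_\pm$ are sums, with repetitions, of monic monomials in $\alpha,\alpha',\beta,\beta',\lambda_j$, of degree four in the first four variables. Compute each monomial by successive multiplications, starting from one of these four variables. Compute each side by successive additions, starting from $\gamma$. Introduce a new variable for every intermediate result. If the values of $\alpha,\beta,\gamma$ at the origin are general, no variable takes the value $0$ or $1$ there. Replace each equation $z_1+z_2=z_3$ by $vz_3=z_1$, $v'z_3=z_2$ and $v+v'=1$; the new variables $v,v'$ are also different from $0$ and $1$.

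Thus, up to a smooth factor, \eqref{eq.whitney} is equivalent to a system of equations of the types
\[z_1z_2=z_3,\qquad z_1+z_2=1,\qquad z_1=z_2,\]
in variables different from $0$ and $1$. In the last two types, $z_1$ and $z_2$ are different variables.

\smallskip
\emph{Step 2: equalities of ratios.} Put $[a_1,a_2,a_3]=(a_3-a_1)/(a_2-a_1)$. Write $\lambda_j=[0,1,\lambda_j]$, and write every other variable as the ratio of three new unknowns. We have $[a_2,a_1,a_3]=1-[a_1,a_2,a_3]$. For each equation $z_1z_2=z_3$, introduce four more unknowns and replace the equation by
\[[d_0,d_1,d_2]=z_1,\qquad[d_0,d_2,d_3]=z_2,\qquad[d_0,d_1,d_3]=z_3.\]
Each group of three or four new unknowns has distinct entries, and it is determined up to an affine transformation. So we have only added a smooth factor. Choosing these transformations generally at the origin, we obtain a system of equations
\begin{equation}\label{eq.ratio}
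[a_1,a_2,a_3]=[b_1,b_2,b_3].
\end{equation}
Here the unknowns, the $\lambda_j$ and the constants $0,1$ have pairwise distinct values at the origin, and the six entries of each equation are distinct.

\smallskip
\emph{Step 3: points and hyperplanes.} We mark the points of $P\cap E$ and the reference points. For every $a$ among the unknowns, the $\lambda_j$ and $0,1$, we mark the hyperplane $x=a$. For each equation \eqref{eq.ratio}, choose non-constant affine functions $g,h$ with $g(a_l)=h(b_l)=:c_l$ for $l=1,2,3$. Mark the five hyperplanes
\[y=g(x),\qquad y=h(x),\qquad y=c_l,\]
and the six points $(a_l,c_l,0,\dots,0)$ and $(b_l,c_l,0,\dots,0)$. After adding to $g$ and $h$ a general constant, one for each equation, these five hyperplanes contain no marked point at finite distance other than the intended ones.

Consider the deformations of the marked points and hyperplanes which preserve the incidences. The incidences with $e_x,e_y,e_1,\dots,e_{n-3}$ say precisely that the hyperplanes keep the forms $x=a$, $y=c$, and $y=$ an affine function of $x$. Given the $a_l$ and $b_l$, the function $g$ is free and determines the $c_l$. The function $h$ exists if and only if \eqref{eq.ratio} holds, and then it is unique. The coordinates $w$ of the six points are free. All this is valid over an arbitrary base. Hence, up to a smooth factor, these deformations are the solutions of \eqref{eq.whitney}.

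\smallskip
\emph{Step 4: the blow-ups.} We apply Lemma \ref{lem.blow} repeatedly, starting from $\sY\to S$. First blow up $P$ and all the other marked points. The strict transforms of the curves are now disjoint from each other and from the strict transforms $\Sigma_i$ of the $E_i$. Blow them up. By Lemma \ref{lem.douady}(1), the resulting versal base parametrizes the deformations of the points and of the curves which preserve their incidences.

Next, in each $E=E_i$, choose a smooth hypersurface $Z$ of large degree $d$ through all the marked points of $E$, and blow up its strict transform. By Lemma \ref{lem.douady}(1), we are adding a deformation of $Z$ through the deformed points. By Lemma \ref{lem.douady}(2), this deformation lies in $\sE_i$. So the marked points are forced to stay on $\sE_i$. The choice of the deformed hypersurface contributes a smooth factor, since the points impose independent conditions on forms of degree $d$.

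At this stage the strict transform of $\Sigma_i$ is isomorphic to $\Sigma_i$. It extends to a relative divisor, isomorphic to the blow-up of $\sE_i$ along the deformed points. Let $L$ be the hyperplane class on $\Sigma_i$ and $e$ the sum of its exceptional divisors. The normal bundle of this strict transform has class
\[(-L-e)-(dL-e)=-(d+1)L.\]
Finally, blow up one at a time the strict transforms $\Lambda_1,\Lambda_2,\ldots\subset\Sigma_i$ of the marked hyperplanes. They are divisors in $\Sigma_i$, so the strict transform of $\Sigma_i$ stays isomorphic to $\Sigma_i$. When we come to $\Lambda_l$, its normal bundle is $-(d+1)L-\sum_{l'<l}\Lambda_{l'}$, which has no sections on $\Lambda_l$. By Lemma \ref{lem.douady}, the deformations of $\Lambda_l$ stay in the relative divisor, and they are the hyperplanes of $\sE_i$ through the relevant points. In particular the relative divisor survives the blow-up, and we can continue.

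By Step 3, the versal base obtained at the end is smooth over $(H\times G)[\widetilde\lambda]$.
\end{proof}

\section{Meromorphic functions on the deformations}\label{sec.mero}

In this section $X$ is a rationally connected Moishezon manifold of dimension $n\ge3$, and we assume that all its iterated blow-ups have algebraic reduced Kuranishi spaces. We use the notation of Section \ref{sec.curves}. Let $\sY\to S$ be the Kuranishi family of the manifold $X_1$ of Lemma \ref{lem.reading}, with its divisors $\sE_i\cong S\times E_i$.

Since $R_i$ has trivial normal bundle, its deformations fibre a neighbourhood of $R_i$ in $\sY$. So through every point $q$ of a neighbourhood $\sU\subset\sY$ of $o$ there is a unique small deformation $R_i(q)$ of $R_i$. It meets $\sE_i$ in one point, with image $\rho_i(q)\in E_i$. On $X_1$, the map $\rho_i$ is a submersion at $o$ with kernel $T_oR_i$. These kernels are distinct. Hence, for general affine coordinates on the $E_i$, the functions $u_i=x\circ\rho_i$ define a map
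\[u=(u_1,\dots,u_n)\colon\sU\to\C^n\]
which is a coordinate system on each fibre of $\sU\to S$.

Fix an integer $k>\deg N_C$. Let $B_0$ be the germ at $(0,o,p_0)$ of the space of triples $b=(s,o',p)$ with $o',p\in Y_s$. Consider the tuples $(C',q_1,\dots,q_k)$, where $C'\subset Y_s$ is a small deformation of $C$ through $o'$ and $p$, and the $q_a\in C'$ are near $o$. They form a space which is smooth over $B_0$. We write it as $B_0\times K$, where $K$ is a polydisc of dimension
\[e=h^0(N_C(-o-p_0))+k.\]
For $b\in B_0$ define
\[\psi_b\colon K\to\C^{nk},\qquad\psi_b(C',q_1,\dots,q_k)=(u(q_1),\dots,u(q_k)).\]

\begin{proposition}\label{prop.count}
For every $b$ near the origin of $B_0$, we have $\dim\Zar\psi_b(K)\le e$.
\end{proposition}

\begin{proof}
We first work in $X_1$, over the origin of $B_0$. By Lemma \ref{lem.reading}, after shrinking $\sU$ and $K$, any two of the curves $C'$, $R_i(q)$, $R_{i'}(q')$, with $i\ne i'$, meet in at most one point, and then with distinct tangents. Moreover $C'$ misses all the $E_i$, while $R_i(q)$ misses $p_0$ and $E_{i'}$ and meets $E_i$ transversally.

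Fix $N>\dim B_0+c_n$, and choose $N$ points $\kappa_j=(C_j,q_{j1},\dots,q_{jk})$ of $K$. Since $N_C(-o-p_0)$ is ample, a curve $C'$ can be moved independently at any two points other than $o$ and $p_0$, and its tangents at $o$ and $p_0$ can be moved as well. As $n\ge3$, a dimension count shows that the following conditions hold outside a meagre subset of $K^N$:
\begin{itemize}
\item for each $i$, the numbers $u_i(q_{ja})$ are distinct and different from $0$, $1$ and $u_i(o)$;
\item the curves $C_j$ meet each other only at $o$ and $p_0$, with distinct tangents;
\item $C_j$ misses $R_i(q_{j'a})$ for $j\ne j'$;
\item $R_i(q)$ misses $R_{i'}(q')$ for any two distinct points $q,q'$ among the $q_{ja}$.
\end{itemize}
For the last condition, note that the pairs $(q,q')$ for which the two curves meet form a set of dimension at most $n+2<2n$.

Thus the points $o,p_0,q_{ja},\rho_i(q_{ja})$ and the curves $C_j,R_i(q_{ja})$ form a configuration in the sense of Definition \ref{def.conf}. A deformation of $q_{ja}$ determines the deformations of $R_i(q_{ja})$ and $\rho_i(q_{ja})$ uniquely. So the deformation space $H$ of the configuration is the germ of $B_0\times K^N$ at $(0,\kappa_1,\dots,\kappa_N)$, and
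\[\lambda(b,\kappa'_1,\dots,\kappa'_N)=(\psi_b(\kappa'_1),\dots,\psi_b(\kappa'_N)).\]
Since $K$ is connected, the image under $\psi_b$ of any non-empty open subset of $K$ is Zariski dense in $\Zar\psi_b(K)$. Hence $\Zar\lambda(H)$ contains $(\Zar\psi_b(K))^N$ for every $b$ near the origin. By Proposition \ref{prop.conf},
\[N\dim\Zar\psi_b(K)\le\dim B_0+Ne+c_n<N(e+1).\qedhere\]
\end{proof}

\begin{theorem}\label{thm.BA}
Let $X$ be a rationally connected Moishezon manifold of dimension $n\geq3$, all of whose iterated blow-ups have algebraic reduced Kuranishi spaces. Then every sufficiently small deformation of $X$ is Moishezon.
\end{theorem}

\begin{proof}
Take a resolution of singularities of $\Kur(X)_{\red}$, and cover its compact fibre over the origin by finitely many polydiscs. We see that it is enough to consider a deformation $\sX\to T$ of $X$ over a polydisc, which we are free to shrink.

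The family $\sX$ is a product near each of the finitely many points over which $X_1\to X$ is not an isomorphism. So it lifts to a deformation of $X_1$, which coincides with $\sX$ near $C$ and is induced by a map $T\to S$. In this way $u$ is defined near $o$ in $\sX$. Fix a section $t\mapsto o_t$ of $\sX\to T$ through $o$.

The pairs $(t,f)$, where $f\colon\PP^1\to X_t$ is very free and $f(0)=o_t$, form a complex manifold, on which $\ev(t,f)=f(\infty)$ is a submersion to $\sX$. Let $\sM$ be the connected component containing the maps $\pi f$, $f\in M$. It contains $f_\circ$.

\smallskip
\emph{Step 1: meromorphic maps on $\sM$.} Near any point of $\sM$ choose a chart $\sV\times\Omega$, where $\sV\subset\sX$ and $\Omega$ are polydiscs and $\ev$ is the first projection. Let $\Delta\subset\PP^1$ be a small disc around $0$. For $v\in\sV$ put
\[Z(v)=\{(u(g(z_1)),\dots,u(g(z_k)))\mid g\in\{v\}\times\Omega,\ z_a\in\Delta\}\subset\C^{nk},\]
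and let $I(v)$ be the ideal of the polynomials vanishing on $Z(v)$. By the identity theorem, $I(v)$ does not change if we shrink $\Omega$ or $\Delta$.

For a fixed $\delta$, the space $I(v)_{\le\delta}$ of its elements of degree at most $\delta$ is the kernel of a matrix of holomorphic functions of $v$; the rows are indexed by the Taylor coefficients along $\Omega\times\Delta^k$. So its dimension is constant outside a proper analytic subset, and it defines a meromorphic map from $\sV$ to a Grassmannian. These maps glue to a meromorphic map $\Phi_\delta$ on the connected manifold $\sM$, which is locally pulled back from $\sX$.

\smallskip
\emph{Step 2: for some $\delta$, the map $\Phi_\delta$ has generic rank $n$ along the fibres $X_t$.} Take a small chart at $f_\circ$. For $v=(t,p)\in\sV$, the ideal $I(v)$ is the ideal of $\Zar\psi_b(K)$, where $b\in B_0$ is the image of $(t,o_t,p)$. By Proposition \ref{prop.count},
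\[\dim\Zar Z(v)\le e.\]
By Baire's theorem, there is $\delta$ such that $I(v)$ is generated in degree at most $\delta$ for all $v$ in a non-meagre subset of $\sV$.

Suppose that the generic rank of $\Phi_\delta$ along the fibres is less than $n$. Choose $v=(t,p)$ in this non-meagre subset, outside the proper analytic subset where $\dim I(v)_{\le\delta}$ or the rank is not generic. Then there is a germ of smooth curve $\gamma\subset X_t$ at $p$ along which $I(\cdot)_{\le\delta}$ is constant. Therefore
\begin{equation}\label{eq.inclusion}
Z(t,p')\subset\Zar Z(v)\qquad\text{for all }p'\in\gamma.
\end{equation}
Choose a curve $C'\subset X_t$ near $C$, passing through $o_t$ and $p$ and not tangent to $\gamma$, and distinct points $q_1,\dots,q_k\in C'$ near $o_t$. The deformations of $(p,C',q_1,\dots,q_k)$ in which $p$ moves along $\gamma$ form a manifold of dimension $e+1$. On this manifold the map $(u(q_1),\dots,u(q_k))$ is an immersion. Indeed, a tangent vector in its kernel gives a section of $N_{C'}$ vanishing at $k>\deg N_{C'}$ points, and this section is zero because $N_{C'}$ is ample. Then $p$ does not move either, since $\gamma$ is not tangent to $C'$. By \eqref{eq.inclusion}, the image of this immersion lies in a variety of dimension at most $e$, a contradiction.

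Choosing suitable affine coordinates on the Grassmannian, we obtain meromorphic functions $\varphi_1,\dots,\varphi_n$ on $\sM$ which are locally pulled back from $\sX$. Since $\sM$ is connected, in every chart their differentials along the fibres $X_t$ are generically independent.

\smallskip
\emph{Step 3: descent.} Let $\mathcal F$ be the \'etal\'e space of the sheaf of meromorphic functions on $\sX$. It is Hausdorff, by the identity theorem. Each $\varphi_l$ defines a continuous map $\sM\to\mathcal F$ lifting $\ev$, and hence a continuous map $\theta\colon M\to\mathcal F$ lifting $M\to W\to X\subset\sX$.

The two pullbacks of $\theta$ to $M\times_WM$ lift the same map to $\sX$. So the set where they agree is open and closed, and it contains the diagonal. By Lemma \ref{lem.family} they agree everywhere, and $\theta$ descends to a continuous map $W\to\mathcal F$. This map is constant on the fibres of $\pi$, because these are connected and the stalks of $\mathcal F$ are discrete. Thus it descends to a section of $\mathcal F$ over $X$. A section of a sheaf over the compact set $X$ extends to a neighbourhood. After shrinking $T$, we have therefore $n$ meromorphic functions on $\sX$, which are algebraically independent on $X_t$ for $t$ in a dense subset of $T$.

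Let $\mathcal L$ be the line bundle of the sum of their polar divisors. For these values of $t$, the monomials in the $n$ functions give
\[h^0(X_t,\mathcal L^{\otimes\nu})\ge\binom{\nu+n}{n}\qquad\text{for all }\nu\ge0.\]
By semicontinuity the inequalities hold for every $t\in T$. Hence every $X_t$ is Moishezon.
\end{proof}

\section{Application to complete rational varieties}\label{sec.ex}

By \cite{Campana,LP} there are rational Moishezon threefolds with arbitrarily small deformations which are not Moishezon, and Theorem \ref{thm.BA} applies to each of them. In order to obtain schemes, and to keep the paper self-contained, we describe a variant. It is LeBrun's twistor space \cite{LeBrun} over $4\C\PP^2$, with the discriminant curve replaced by a smooth one. The proof follows \cite{LP}, together with a lifting argument of Beauville \cite{Beauville}.

\begin{proposition}\label{prop.threefold}
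There is a smooth complete rational threefold $X$ with arbitrarily small deformations which are not Moishezon.
\end{proposition}

\begin{proof}
The bundle $\PP(\Oh\oplus\Oh(1,3))$ over $\PP^1\times\PP^1$ has disjoint sections with normal bundles $\Oh(-1,-3)$ and $\Oh(1,3)$. Let $V$ be its blow-up along a smooth curve of bidegree $(4,4)$ in the second section. The two sections give divisors $F_1,F_2\subset V$, with normal bundles $\Oh(-1,-3)$ and $\Oh(-3,-1)$. Let $H_1,H_2$ be the pullbacks of $\Oh(1,0)$ and $\Oh(0,1)$, and let $\ell_i\subset F_i$ be the ruling with $H_i\cdot\ell_i=1$. Since $F_i\cdot\ell_i=-1$, the Fujiki--Nakano criterion gives a contraction $c\colon V\to X$ of both rulings onto a Moishezon manifold.

The contraction of one divisor $F_i$ alone is projective. Indeed, let $A$ be ample on $V$. For $b\gg0$, the class $A+(A\cdot\ell_i)F_i+bH_{3-i}$ is nef, and it descends to a class which is ample by the Nakai--Moishezon criterion. Hence $X$ is the union of two quasi-projective Zariski open sets, so it is a complete rational variety.

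The space $H^2(X,\Q)$ has a basis $D_1,D_2$ with $c^*D_i=F_i+H_i$. From $-K_V=F_1+F_2+2H_1+2H_2$ we get $-K_X=2(D_1+D_2)$. The preimage in $V$ of a general curve of bidegree $(1,1)$ maps isomorphically onto a smooth surface $D\in|D_1+D_2|$. It is the blow-up of the Hirzebruch surface $\mathbb F_4$ at eight points, and $\Oh_D(D)=\Oh_D(-K_D)$. The class $D_i|_D$ is the sum of a fibre and a section of square $-4$, and the two sections are disjoint. So
\[D_1^2\cdot D=D_2^2\cdot D=-2,\qquad D_1\cdot D_2\cdot D=2.\]
It follows that
\begin{equation}\label{eq.null}
L\cdot D^2=0\qquad\text{for every }L\in H^2(X,\Q).
\end{equation}
Since $(D_1+D_2)|_D=-K_D\neq0$, it also follows that $H^2(X,\Q)\to H^2(D,\Q)$ is injective.

By the Hodge decomposition, which holds on Moishezon manifolds, the map $H^1(\Omega^1_X)\to H^1(\Omega^1_D)$ is injective. Moreover $H^0(\Omega^1_X|_D)=0$, since $\Omega^1_D$ and $\Oh_D(-D)=\Oh_D(K_D)$ have no sections. Hence $H^1(\Omega^1_X(-D))=0$, and by Serre duality $H^2(\Theta_X(-D))=0$. The exact sequence
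\[0\to\Theta_X(-D)\to\Theta_X(-\log D)\to\Theta_D\to0\]
now shows that $\Def_{(X,D)}\to\Def_D$ is smooth. Thus there are arbitrarily small deformations $(X_t,D_t)$ in which $D_t$ is the blow-up of $\PP^1\times\PP^1$ at eight general points. Such a surface has a smooth irreducible anticanonical curve $\Gamma$.

Since $H^1(\Oh_{X_t})=0$, the curve $\Gamma$ is the base scheme of a pencil in $|D_t|$. A general member $D'$ of the pencil is smooth and connected. On $D'$ we have $\Gamma^2=D^3=0$, so $\Gamma$ is nef. If $X_t$ were Moishezon, it would carry a big line bundle $L$. The restriction of $L$ to a general $D'$ would be big, and so $L\cdot D_t^2=L\cdot\Gamma>0$. This contradicts \eqref{eq.null}.
\end{proof}

\begin{corollary}\label{cor.example}
For every $n\ge3$ there is a smooth complete rational variety $Y$ of dimension $n$ such that $\Kur(Y)_{\red}$ is not algebraic. The hull of $\Def_Y$ is not the completion of a $\C$-algebra of finite type, even modulo nilpotents. The same holds for $\Def_{(Y,D)}$, for a suitable smooth divisor $D\subset Y$.
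\end{corollary}

\begin{proof}
Let $X$ be as in Proposition \ref{prop.threefold}. By Theorem \ref{thm.BA}, some iterated blow-up $Y$ of $X\times\PP^{n-3}$ has a non-algebraic reduced Kuranishi space. By GAGA, the centres of the blow-ups are algebraic, so $Y$ is a complete variety, and the hull of $\Def_Y$ is the completed local ring of $\Kur(Y)$.

Blowing up one more point changes $\Kur(Y)$ only by smooth factors. So we may assume that $Y$ contains a divisor $D\cong\PP^{n-1}$ with normal bundle $\Oh(-1)$. This bundle has no cohomology, and therefore $\Def_{(Y,D)}\cong\Def_Y$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{ArtinAn} M. Artin, \emph{On the solutions of analytic equations}, Invent. Math. \textbf{5} (1968), 277--291.

\bibitem{ArtinI} M. Artin, \emph{Algebraization of formal moduli I}, in: Global Analysis (Papers in Honor of K. Kodaira), Univ. Tokyo Press, 1969, 21--71.

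\bibitem{ArtinII} M. Artin, \emph{Algebraization of formal moduli II. Existence of modifications}, Ann. of Math. \textbf{91} (1970), 88--135.

\bibitem{Beauville} A. Beauville, \emph{Fano threefolds and K3 surfaces}, in: The Fano Conference, Univ. Torino, 2004, 175--184.

\bibitem{Campana} F. Campana, \emph{The class $\mathcal C$ is not stable by small deformations}, Math. Ann. \textbf{290} (1991), 19--30.

\bibitem{Horikawa} E. Horikawa, \emph{On deformations of holomorphic maps III}, Math. Ann. \textbf{222} (1976), 275--282.

\bibitem{HM} J.-M. Hwang and N. Mok, \emph{Cartan--Fubini type extension of holomorphic maps for Fano manifolds of Picard number 1}, J. Math. Pures Appl. \textbf{80} (2001), 563--575.

\bibitem{Iacono} D. Iacono, \emph{Deformations and obstructions of pairs $(X,D)$}, arXiv:1302.1149.

\bibitem{KollarBook} J. Koll\'ar, \emph{Rational curves on algebraic varieties}, Springer, 1996.

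\bibitem{KollarPi} J. Koll\'ar, \emph{Rationally connected varieties and fundamental groups}, in: Higher dimensional varieties and rational points, Bolyai Soc. Math. Stud. \textbf{12}, Springer, 2003; arXiv:math/0203174.

\bibitem{Kuranishi} M. Kuranishi, \emph{New proof for the existence of locally complete families of complex structures}, in: Proc. Conf. Complex Analysis (Minneapolis, 1964), Springer, 1965, 142--154.

\bibitem{LeBrun} C. LeBrun, \emph{Explicit self-dual metrics on $\C\PP_2\#\cdots\#\C\PP_2$}, J. Differential Geom. \textbf{34} (1991), 223--253.

\bibitem{LP} C. LeBrun and Y.-S. Poon, \emph{Twistors, K\"ahler manifolds, and bimeromorphic geometry II}, J. Amer. Math. Soc. \textbf{5} (1992), 317--325.

\bibitem{Mnev} N. Mn\"ev, \emph{The universality theorems on the classification problem of configuration varieties and convex polytopes varieties}, in: Lecture Notes in Math. \textbf{1346}, Springer, 1988, 527--543.

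\bibitem{Vakil} R. Vakil, \emph{Murphy's law in algebraic geometry: badly-behaved deformation spaces}, Invent. Math. \textbf{164} (2006), 569--590.

\bibitem{Verbitsky} M. Verbitsky, \emph{Rational curves and special metrics on twistor spaces}, Geom. Topol. \textbf{18} (2014), 897--909.

\bibitem{Whitney} H. Whitney, \emph{Local properties of analytic varieties}, in: Differential and Combinatorial Topology, Princeton Univ. Press, 1965, 205--244.

\end{thebibliography}

\end{document}
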